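\documentclass[aps,pre,onecolumn,nofootinbib]{revtex4-1}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\var}{\operatorname{var}}
\newcommand{\avg}[1]{\langle #1\rangle}
\newcommand{\edge}[1]{\big[\!\big[#1\big]\!\big]}

\begin{document}
\title{Inferring dissipation from current errors: a Gaussian bound beyond the variance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The thermodynamic uncertainty relation bounds dissipation through the variance of a current.
A variance can be supplied entirely by rare events, so the relation does not say how often a current misses its target.
We answer that question for steady-state Markov jump processes.
If the mean entropy production is $\Sigma$, the mean absolute relative error of any current is at least $1/(2+5\sqrt{\Sigma})$, even when every error is capped at one.
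For large $\Sigma$ we find the exact optimum for every convex nondecreasing function of the capped error: it is that of a Gaussian with variance $2/\Sigma$, uniformly over all networks.
The long-time uncertainty relation follows from the quadratic case.
The linear case shows that the smallest probability of missing a prescribed count is asymptotically $2/\sqrt{\pi\Sigma}$.
In a ring observed through one edge, the new bound recovers asymptotically all of the dissipation, while the variance recovers a vanishing fraction at every observation time.
\end{abstract}

\maketitle

\section{Introduction}

A molecular motor or a biochemical clock must consume free energy to behave reproducibly.
That consumption is hard to measure directly, since most of the transitions responsible for it are hidden.
The thermodynamic uncertainty relation gives indirect access: the mean and variance of any steady-state current bound the entropy production from below~\cite{Barato2015,Gingrich2016}.
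Gingrich, Rotskoff, and Horowitz developed this inequality into a method of inference for spatially coarse-grained observations, and showed that the fraction of dissipation it detects depends on the coarse-graining~\cite{Gingrich2017}.

The relation has since been strengthened in several ways~\cite{Seifert2026}.
It holds at finite times~\cite{Pietzonka2017,Horowitz2017}, it has a higher-order form based on the cumulant generating function~\cite{Dechant2021a}, and it improves when further observables are recorded~\cite{Dechant2019,Dechant2021b}.
Other estimators use waiting times~\cite{Skinner2021,vanderMeer2022} or correlation functions~\cite{Ohga2023,Dechant2023,VanVu2024,Raux2026}.
Hasegawa and Nishiyama obtained relations for $p$-norms, with the dynamical activity in place of the dissipation~\cite{Hasegawa2024}.

The bounds on the variance and on the generating function share a weakness.
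Both can be satisfied by arbitrarily rare outliers, so both would permit a clock that is almost never wrong.
They can also be poor tools for inference, because rare pauses and the rounding caused by coarse-graining inflate a variance far more than they inflate the mean absolute error.
In this paper we show that dissipation controls the mean absolute error itself, even after large errors have been capped.
For large dissipation we obtain the optimal constant, for this and every other convex measure of the error.
To our knowledge, no bound of this kind was previously known.

Section~\ref{sec:graph} defines the setting and states the results.
Section~\ref{sec:edges} introduces an integration by parts along the edges of the graph.
In Section~\ref{sec:two} we coarse-grain to two macrostates and bound the speed at which a forecast of the macrostate can change, and in Section~\ref{sec:gauss} we extract the sharp constant from that bound.
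Section~\ref{sec:scalar} transfers the results to arbitrary currents.
Section~\ref{sec:ring} proves that they are optimal, and Section~\ref{sec:inference} applies them to inference.

\section{Currents on Graphs}
\label{sec:graph}

\subsection{Dissipation}

Let $x(t)$ be a Markov jump process on a finite graph with time-independent rates $r(y,z)$.
We require that $r(y,z)>0$ exactly when $r(z,y)>0$, but the graph need not be connected.
The process starts in a steady state $\pi$ with $\pi(y)>0$.
We write $\avg{f}=\sum_y\pi(y)f(y)$ for an average over states and $\E$ for an average over trajectories.
The steady flows are $q(y,z)=\pi(y)r(y,z)$, the steady currents are $j(y,z)=q(y,z)-q(z,y)$, and the dissipation rate is
\begin{equation}
\sigma=\sum_{y<z}j(y,z)\ln\frac{q(y,z)}{q(z,y)} .
\end{equation}

An observer assigns a weight $d(y,z)=-d(z,y)$ to each jump, with weight zero for jumps that cannot be seen.
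The integrated current $X$ is the sum of the weights of all jumps made during a time $T$.
If $\sigma T\le\Sigma$ and $m=\E X$, the known finite-time bounds read~\cite{Pietzonka2017,Horowitz2017,Dechant2021a}
\begin{equation}
\var X\ge\frac{2m^2}{\Sigma},\qquad
\ln\E\,e^{k(X-m)}\ge\frac{k^2m^2}{\Sigma}\quad(k\in\mathbb{R}).
\label{eq:known}
\end{equation}
Their long-time limits are the variance bound and the rate function bound of Ref.~\cite{Gingrich2017}.

Neither inequality limits the probability that $X$ equals $m$.
Consider a distribution with mass $1-\eta$ at $m$ and mass $\eta$ in a Gaussian of mean $m$ and variance $2m^2/(\eta\Sigma)$.
It satisfies the first inequality, and by concavity of the logarithm also the second, however small $\eta$ is.
The fluctuation theorem adds little here, since it allows a two-point distribution on $\pm m$ whose wrong outcome has probability of order $e^{-\Sigma}$~\cite{Timpanaro2019}.

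\subsection{Errors}

Fix any target $m\neq0$, not necessarily the mean, and define the capped relative error
\begin{equation}
R=\min\left\{\left|\frac{X}{m}-1\right|,\,1\right\}.
\end{equation}
We use $\inf_\Sigma$ for the infimum over all graphs, rates, steady states, weights, targets, and times with $\sigma T\le\Sigma$.
Our first result holds for every $\Sigma\geq0$:
\begin{equation}
\E R\ \ge\ \frac{1}{2+5\sqrt{\Sigma}} .
\label{eq:explicit}
\end{equation}
Our main result identifies the optimum when $\Sigma$ is large.
Let $G$ be a standard Gaussian variable.
For every convex nondecreasing function $\Lambda:[0,\infty)\to\mathbb{R}$,
\begin{equation}
\boxed{\ \lim_{\Sigma\to\infty}\ \inf\nolimits_\Sigma\ \E\,\Lambda\!\left(\sqrt{\Sigma/2}\,R\right)=\E\,\Lambda(|G|).\ }
\label{eq:main}
\end{equation}
The infimum is taken before the limit.
The network may therefore change with $\Sigma$, the time $T$ may be shorter than its relaxation time, and $X$ may be far from Gaussian.

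For the moments and for the probability of missing the target, we will deduce that as $\Sigma\to\infty$,
\begin{align}
\inf\nolimits_\Sigma\,\E R^p&\sim\left(\frac{2}{\Sigma}\right)^{p/2}\E|G|^p &&(p\ge1),
\label{eq:moments}\\
\inf\nolimits_\Sigma\,\Prob(X\ne m)\sim\inf\nolimits_\Sigma\,\E R^p&\sim\frac{2}{\sqrt{\pi\Sigma}} &&(0<p\le1).
\label{eq:failure}
\end{align}
For a fixed process, the choices $p=2$, $m=\E X$, and $T\to\infty$ return the dissipation bound of Ref.~\cite{Gingrich2017}.
The choice $p=1$ gives a new one,
\begin{equation}
\sigma T\ \ge\ \frac{4/\pi-o(1)}{(\E R)^2}\qquad\text{as }\E R\to0 .
\label{eq:infer}
\end{equation}
The $o(1)$ term is uniform over all systems, because by Eq.~\eqref{eq:explicit} a small $\E R$ forces a large $\sigma T$.
To leading order, Eq.~\eqref{eq:infer} agrees with the variance bound for a Gaussian current.
It is stronger whenever the ratio of mean absolute deviation to standard deviation stays below the Gaussian value $\sqrt{2/\pi}$, and the gain is unbounded.

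\section{Integration along Edges}
\label{sec:edges}

Jump processes lack a chain rule, but one can be restored by regarding each edge $y<z$ as an interval $0\le\lambda\le1$.
For a function $f$ on the vertices, set
\begin{equation}
\Delta f=f(z)-f(y),\qquad f^\lambda=f(y)+\lambda\,\Delta f,\qquad
q^\lambda=(1-\lambda)q(y,z)+\lambda q(z,y).
\end{equation}
We define an edge integral, a local velocity, and an energy by
\begin{equation}
\edge{\,\cdot\,}=\sum_{\text{edges}}\int_0^1d\lambda\;q^\lambda\,(\,\cdot\,),\qquad
v=\frac{j(y,z)}{q^\lambda},\qquad
\mathcal{E}(f)=\edge{|\Delta f|^2}.
\end{equation}
Integrating $1/q^\lambda$ gives the reciprocal of the logarithmic mean of the two flows, the mean used in the gradient-flow theory of Markov chains~\cite{Maas2011}.
The dissipation rate is therefore exactly
\begin{equation}
\edge{v^2}=\sigma .
\label{eq:v2}
\end{equation}

Let $Lf(y)=\sum_zr(y,z)[f(z)-f(y)]$ be the generator.
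An edge contributes $[q(y,z)g(y)-q(z,y)g(z)]\Delta f$ to $\avg{g\,Lf}$.
If $\tilde g(\lambda)$ is any Lipschitz interpolation of $g$ along that edge, the contribution equals $-\int_0^1\partial_\lambda(q^\lambda\tilde g)\,\Delta f\,d\lambda$.
Since $\partial_\lambda q^\lambda=-j$,
\begin{equation}
\avg{g\,Lf}=\edge{(v\tilde g-\partial_\lambda\tilde g)\,\Delta f}.
\label{eq:parts}
\end{equation}
Now take $\tilde g=B'(f^\lambda)$, with $f$ real and $B$ smooth.
The first term becomes $\sum_{\text{edges}}j\,\Delta[B(f)]$, which vanishes because the steady current is conserved.
This leaves the chain rule
\begin{equation}
\avg{B'(f)\,Lf}=-\edge{B''(f^\lambda)(\Delta f)^2}.
\label{eq:chain}
\end{equation}
In particular, for real or complex $f$, the conditional expectation $f_s=e^{sL}f$ satisfies
\begin{equation}
\frac{d}{ds}\avg{|f_s|^2}=-2\mathcal{E}(f_s).
\label{eq:energy}
\end{equation}

Under detailed balance the correlation function $\avg{\bar ff_t}$ equals the nonnegative number $\avg{|f_{t/2}|^2}$.
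Dissipation limits the difference between the two.
Suppose that $|f|\le1$, and let $C(s)=\avg{\bar f_{t-s}f_s}$.
When Eq.~\eqref{eq:parts} is applied to the two terms of $C'(s)$ with linear interpolation, the products $\Delta\bar f_{t-s}\Delta f_s$ cancel:
\begin{equation}
C'(s)=\edge{v\,\big(\bar f^\lambda_{t-s}\,\Delta f_s-f_s^\lambda\,\Delta\bar f_{t-s}\big)}.
\end{equation}
The Cauchy--Schwarz inequality gives $|C'(s)|\le\sqrt{\sigma\mathcal{E}(f_s)}+\sqrt{\sigma\mathcal{E}(f_{t-s})}$.
We integrate from $t/2$ to $t$ and use the same inequality in time to obtain
\begin{equation}
\Big|\avg{\bar ff_t}-\avg{|f_{t/2}|^2}\Big|^2\le\sigma t\int_0^t\mathcal{E}(f_s)\,ds .
\label{eq:reflect}
\end{equation}
This interpolation in $s$ was used by Van Vu, Vo, and Saito to study the asymmetry of cross-correlations~\cite{VanVu2024}.

\section{Coarse-graining to Two Macrostates}
\label{sec:two}

\subsection{Forecasts}

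We first study a system that is supposed to alternate between two macrostates; Section~\ref{sec:scalar} reduces every current to this case.
Choose units with $T=1$, so that $\sigma\le\Sigma$, and label the macrostates by a function $\chi(y)=\pm1$.
The system fails if it occupies the same macrostate at times $0$ and $1$.
The conditional and total failure probabilities are
\begin{equation}
\epsilon(y)=\Prob\big[\chi(x(1))=\chi(y)\,\big|\,x(0)=y\big],\qquad\delta=\avg{\epsilon}.
\end{equation}
Let $u_s=e^{sL}\chi$ and $w_s=(1+u_s)/2$.
Then $w_s(y)$ is the probability of occupying the $+$ macrostate a time $s$ after starting from $y$.
We call the whole function $w(y)=(w_s(y))_{0\le s\le1}$ the forecast made at $y$.
The inner product and norm of $L^2[0,1]$ will be written $(\cdot,\cdot)$ and $\|\cdot\|$.

Since $\avg{\chi u_1}=2\delta-1$, and $\avg{u_s^2}$ is nonincreasing, we have $\avg{u_s^2}\ge(1-2\delta)^2$ for all $s\le1$.
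Together with Eq.~\eqref{eq:energy}, this gives
\begin{equation}
\int_0^1\mathcal{E}(u_s)\,ds\le2\delta(1-\delta),\qquad
\edge{\|\Delta w\|^2}\le\frac{\delta}{2},\qquad
\avg{w_s(1-w_s)}\le\delta .
\label{eq:budget}
\end{equation}
For $\delta\le1/2$, the difference inside the modulus in Eq.~\eqref{eq:reflect}, with $f=\chi$ and $t=1$, has magnitude at least $(1-2\delta)+(1-2\delta)^2$.
Therefore
\begin{equation}
\Sigma\,\delta\ge2(1-\delta)(1-2\delta)^2\qquad(\delta\le1/2).
\label{eq:weak}
\end{equation}
Thus $\delta>0$, and the cost of reliability grows at least as $1/\delta$.

The true growth is $1/\delta^2$, and the reason is visible in Eq.~\eqref{eq:budget}.
A typical forecast passes from one end of $[0,1]$ to the other, yet it is undecided only for a time of order $\delta$.
It must therefore contain a sharp front, and $\|\dot w\|$ must be at least of order $\delta^{-1/2}$.
The speed limit derived next allows a speed of order $\sqrt{\Sigma\delta}$.

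\subsection{Speed limit}

Let $A$ be a map from the continuous functions $[0,1]\to[0,1]$ into $L^2[0,1]$, with Lipschitz constant $\ell$ in the norm $\|\cdot\|$.
We use it to select a component of $\dot w=\partial_sw$, defining
\begin{equation}
N(y)=-\chi(y)\,\big(A(w(y)),\dot w(y)\big),\qquad
\mathcal{A}=\edge{\big(A(w^\lambda),\Delta w\big)^2}.
\end{equation}
We claim that for every $0<S\le1$,
\begin{equation}
\avg{N}\le\left(\sqrt{\Sigma}+\sqrt{\frac{2\delta}{S}}\right)\sqrt{\mathcal{A}}
+\frac{\ell\delta}{2}
+\left(4\delta+\sqrt{2\Sigma S\delta}\right)\max_y|N(y)| .
\label{eq:speed}
\end{equation}

To prove this, we replace $\chi$, whose energy may be arbitrarily large, by a smoother function.
By Eq.~\eqref{eq:budget} there is a time $s_*\in[0,S]$ at which $g=u_{s_*}$ has $\mathcal{E}(g)\le2\delta/S$.
Equation~\eqref{eq:reflect} with $t=s_*$ shows that $g$ is close to $\chi$:
\begin{equation}
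\avg{\chi g}\ge\avg{u_{s_*/2}^2}-\sqrt{2\Sigma S\delta}\ge1-4\delta-\sqrt{2\Sigma S\delta}.
\end{equation}
Because $1-\chi g\ge0$, the average $\avg{(1-\chi g)N}$ is at most the last term of Eq.~\eqref{eq:speed}.

It remains to bound $\avg{\chi gN}=-\avg{g\,(A(w),Lw)}$.
The integration by parts behind Eq.~\eqref{eq:parts}, applied to the Lipschitz function $\lambda\mapsto g^\lambda(A(w^\lambda),\Delta w)$, yields
\begin{equation}
\avg{g\,(A(w),Lw)}=\edge{(vg^\lambda-\Delta g)\,\big(A(w^\lambda),\Delta w\big)}
-\edge{g^\lambda\,\partial_\lambda\big(A(w^\lambda),\Delta w\big)}.
\end{equation}
Since $|g^\lambda|\le1$, the first term has magnitude at most $(\sqrt{\sigma}+\sqrt{\mathcal{E}(g)})\sqrt{\mathcal{A}}$.
The second has magnitude at most $\ell\,\edge{\|\Delta w\|^2}\le\ell\delta/2$.
This proves Eq.~\eqref{eq:speed}.

In Appendix~\ref{app:explicit} we insert a simple choice of $A$ and find, for all $\Sigma$,
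\begin{equation}
\delta\ge\frac{1}{2+5\sqrt{\Sigma}} .
\label{eq:explicit2}
\end{equation}
To reach the optimal constant, $A$ must be adapted to a front of Gaussian shape.

\section{Gaussian Bound}
\label{sec:gauss}

Let $\varphi$ and $\Phi$ be the standard Gaussian density and distribution function.
Fix $a\ge0$ and $M>0$, and put $\alpha=\Phi(-a)$.
In this section we prove that along any sequence of two-macrostate systems with $\Sigma\to\infty$ and $\delta\le M/\sqrt{\Sigma}$,
\begin{equation}
\liminf\ \sqrt{\Sigma/2}\;W\ \ge\ 2\varphi(a),\qquad W\equiv\avg{\min(\epsilon,\alpha)}.
\label{eq:gauss}
\end{equation}
The argument borrows two ideas from analysis.
One is the Modica--Mortola estimate, which bounds the cost of a front by pairing a potential term with a gradient term~\cite{Modica1977}.
The other is interpolation along the Ornstein--Uhlenbeck semigroup, as in proofs of Gaussian isoperimetry and noise stability~\cite{Bakry1996,Mossel2015}.
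Here that semigroup only generates a test function, and no curvature condition is placed on the jump process.

\subsection{Test function}

Fix $0<\eta<1/4$.
Appendix~\ref{app:test} constructs a function $B(s,w)$, smooth on $[0,1]\times(0,1)$ and zero at $w=0,1$, with
\begin{equation}
0\le B\le\min(w,1-w,\alpha),\qquad
b\equiv-\partial_w^2B>0,\qquad
b\,\partial_sB=2(1-2\eta)\varphi(a)^2\,h_0^2 .
\label{eq:Bprops}
\end{equation}
Here $h_0(s,w)$ is smooth, positive, and bounded, and $\int_0^1h_0(s,w)\,dw=1$ for every $s$.

Since $h_0$ is bounded, there is a smooth cutoff $0\le\zeta(w)\le1$, with compact support in $(0,1)$, such that $\int\zeta h_0\,dw\ge1-\eta$ for all $s$.
Define
\begin{equation}
h=\frac{\zeta h_0}{\int_0^1\zeta h_0\,dw},\qquad
H(s,w)=\int_0^wh(s,w')\,dw',\qquad
c^2=2(1-2\eta)(1-\eta)^2\varphi(a)^2 .
\end{equation}
The functions $h$, $h^2/b$, and $H$ are smooth on the closed unit square.
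Moreover $H=0$ near $w=0$, $H=1$ near $w=1$, and
\begin{equation}
c^2\,h^2/b\le\partial_sB .
\label{eq:hb}
\end{equation}
For a forecast $w$ we introduce a potential term $V$, which measures the width of its fronts, and a gradient term $D$:
\begin{equation}
V(w)=\int_0^1\frac{h^2}{b}(s,w_s)\,ds,\qquad
D=\int_0^1\edge{b(s,w_s^\lambda)(\Delta w_s)^2}\,ds .
\end{equation}

Both terms are paid for by $W$.
Indeed, the chain rule~\eqref{eq:chain} gives, for $s>0$,\footnote{On a connected component where $\chi$ is not constant, $0<w_s<1$ for all $s>0$, so $B$ is smooth where it is evaluated. On a component where $\chi$ is constant, $w_s$ is identically $0$ or $1$, and every contribution is zero.}
\begin{equation}
\frac{d}{ds}\avg{B(s,w_s)}=\avg{\partial_sB(s,w_s)}+\edge{b(s,w_s^\lambda)(\Delta w_s)^2}.
\end{equation}
We integrate over $s$ and use Eqs.~\eqref{eq:Bprops} and~\eqref{eq:hb}.
Since $w_1$ equals either $\epsilon$ or $1-\epsilon$,
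\begin{equation}
c^2\avg{V}+D\le\avg{B(1,w_1)}\le W\le\delta .
\label{eq:balance}
\end{equation}

\subsection{Large dissipation}

Let $\mu=\Sigma^{-1/2}\le1$, so that $\delta\le M\mu$.
Below, $K$ stands for constants that depend only on $a$, $M$, and $\eta$, and never on the jump process.
We apply Eq.~\eqref{eq:speed} with
\begin{equation}
A(w)_s=\frac{h(s,w_s)}{\sqrt{V(w)+\eta\mu}},\qquad S=\mu^2 .
\end{equation}
Three estimates are needed.

First, the Cauchy--Schwarz inequality in $s$ gives $(h,\Delta w)^2\le V\int_0^1 b\,(\Delta w_s)^2ds$, with $h$, $b$, and $V$ evaluated at $w^\lambda$.
Hence $\mathcal{A}\le D$.

Second, $h$ and $V$ are Lipschitz functions of the forecast with constant $K$.
Also $\|h\|^2\le KV$, because $b$ is bounded on the support of $h$.
Differentiating $A$ along a line segment, we find
\begin{equation}
\ell\le\sup_{V\ge0}\left[\frac{K}{\sqrt{V+\eta\mu}}+\frac{K\sqrt V}{(V+\eta\mu)^{3/2}}\right]\le\frac{K}{\mu}.
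\end{equation}

Third, the numerator of $N$ is nearly a total derivative:
\begin{equation}
N\sqrt{V+\eta\mu}=-\chi\left[H(1,w_1)-H(0,w_0)-\int_0^1\partial_sH(s,w_s)\,ds\right].
\label{eq:crossing}
\end{equation}
The pair $(w_0,w_1)$ is $(1,\epsilon)$ when $\chi=1$ and $(0,1-\epsilon)$ when $\chi=-1$.
Furthermore $|\partial_sH|\le Kw(1-w)$.
The right side of Eq.~\eqref{eq:crossing} therefore differs from $1$ by at most $K[\epsilon+\int_0^1w_s(1-w_s)\,ds]$.
By Eq.~\eqref{eq:budget} and Jensen's inequality,
\begin{equation}
\max|N|\le\frac{K}{\sqrt\mu},\qquad
\avg{N}\ge\frac{1}{\sqrt{\avg{V}+\eta\mu}}-K\sqrt\mu .
\end{equation}

We now substitute into Eq.~\eqref{eq:speed}.
Since $D\le\delta\le M\mu$ and $\Sigma S=1$, each of the three terms $\sqrt{2\delta D/S}$, $\ell\delta/2$, and $(4\delta+\sqrt{2\delta})\max|N|$ is at most $K$.
Thus
\begin{equation}
\frac{1}{\sqrt{\avg{V}+\eta\mu}}\le\frac{\sqrt D}{\mu}+K .
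\end{equation}
Multiply by $\sqrt{\avg{V}+\eta\mu}$, which is at most $K\sqrt\mu$ by Eq.~\eqref{eq:balance}.
The inequality of arithmetic and geometric means, followed by Eq.~\eqref{eq:balance} again, gives
\begin{equation}
1-K\sqrt\mu\ \le\ \frac{\sqrt{D\,(\avg{V}+\eta\mu)}}{\mu}\ \le\ \frac{D+c^2\avg{V}+c^2\eta\mu}{2c\mu}\ \le\ \frac{W}{2c\mu}+\frac{c\eta}{2}.
\end{equation}
Hence $\liminf W/\mu\ge2c-c^2\eta$.
Letting $\eta\to0$, so that $c\to\sqrt2\,\varphi(a)$, proves Eq.~\eqref{eq:gauss}.

The case $a=0$ is of interest by itself.
Since $W\le\delta$, the autocorrelation of any $\pm1$ observable obeys
\begin{equation}
\E\big[\chi(x(0))\chi(x(T))\big]=-1+2\delta\ \ge\ -1+\frac{4-o(1)}{\sqrt{\pi\Sigma}} .
\label{eq:auto}
\end{equation}
The restriction $\delta\le M/\sqrt\Sigma$ can be dropped here, because larger values of $\delta$ satisfy the inequality trivially.
Equation~\eqref{eq:auto} detects dissipation even though no net current flows between two macrostates.

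\section{Scalar Current Errors}
\label{sec:scalar}

We convert a current into a pair of macrostates by attaching a dial that records it modulo $2m$.
Rescale the weights so that $m=1$.
For a fixed process, the average of any bounded continuous function of $X$ depends continuously on the weights.
It is therefore enough to treat weights that are integer multiples of $1/n$ for some $n$.

The dial takes the values $\theta\in\{0,1/n,\dots,2-1/n\}$, and a jump $y\to z$ advances it by $d(y,z)$ modulo $2$.
The pair $(x,\theta)$ is a jump process of the kind defined in Section~\ref{sec:graph}, with steady state $\pi(y)/2n$.
Each original edge is replaced by $2n$ copies, each carrying $1/2n$ of the original flows.
The dissipation rate is unchanged.
We set $\chi=1$ for $\theta<1$ and $\chi=-1$ otherwise, so that advancing the dial by exactly the target reverses $\chi$.

Write $Y=X-1$, and let $i/n$ be the fractional part of the initial reading $\theta$.
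A failure requires that $\theta+Y$ leave the unit cell containing $\theta$, so
\begin{equation}
\epsilon(y,\theta)\le\Prob_y\!\left(Y\ge\frac{n-i}{n}\right)+\Prob_y\!\left(-Y\ge\frac{i+1}{n}\right),
\end{equation}
where $\Prob_y$ is conditioned on $x(0)=y$.
As $i$ runs from $0$ to $n-1$, each threshold takes the values $1/n,\dots,1$ once.
The function $\min(\cdot,\alpha)$ is subadditive, and $Y$ is a multiple of $1/n$.
For any $\nu_0\ge0$ and $0<\alpha\le1$, it follows that
\begin{equation}
\avg{\min(\epsilon,\alpha)}\le\sum_y\pi(y)\sum_\pm\int_0^1\min\big\{\Prob_y(\pm Y\ge\nu),\alpha\big\}\,d\nu
\le2\alpha\nu_0+\E(R-\nu_0)_+ .
\label{eq:dial}
\end{equation}
Taking $\alpha=1$ and $\nu_0=0$ gives $\delta\le\E R$.
Thus Eq.~\eqref{eq:explicit2} proves Eq.~\eqref{eq:explicit}.

Next consider any sequence of systems with $\Sigma\to\infty$, and let $Z=\sqrt{\Sigma/2}\,R$.
We claim that for each $a\ge0$,
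\begin{equation}
\liminf\E(Z-a)_+\ge2\varphi(a)-2a\Phi(-a)=\E(|G|-a)_+ .
\label{eq:hinge}
\end{equation}
If the left side is infinite there is nothing to prove.
Otherwise, pass to a subsequence that attains it.
Then $\E Z$ is bounded, so $\delta\le\E R\le M/\sqrt\Sigma$ for some $M$.
The claim follows from Eq.~\eqref{eq:gauss} and from Eq.~\eqref{eq:dial} with $\alpha=\Phi(-a)$ and $\nu_0=a\sqrt{2/\Sigma}$.

Every convex nondecreasing $\Lambda$ can be written as $\Lambda(\nu)=\Lambda(0)+\int(\nu-a)_+\,\omega(da)$, with $\omega$ a positive measure on $[0,\infty)$.
Fatou's lemma and Eq.~\eqref{eq:hinge} give $\liminf\E\Lambda(Z)\ge\E\Lambda(|G|)$.
Since the sequence was arbitrary, this is the lower bound in Eqs.~\eqref{eq:main} and~\eqref{eq:moments}.
The lower bound in Eq.~\eqref{eq:failure} follows because $\Prob(X\ne m)\ge\E R^p\ge\E R$ for $0<p\le1$.

The dial also extends the variance bound exactly at finite $\Sigma$.
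Let $\psi(k)=\E e^{ikX}$, choose the target $m=\pi/k$, and apply Eqs.~\eqref{eq:energy} and~\eqref{eq:reflect} to $f=e^{i\pi\theta}$.
Here $\avg{\bar ff_T}=\psi(k)$ and $\avg{|f_T|^2}\ge|\psi(k)|^2$, so
\begin{equation}
\big[\operatorname{Im}\psi(k)\big]^2\le\frac{\Sigma}{2}\Big(1-|\psi(k)|^2\Big).
\label{eq:char}
\end{equation}
The limit $k\to0$ is the finite-time uncertainty relation.
For the same observable, the asymmetry bound of Ref.~\cite{VanVu2024} has the larger right side $\Sigma(1-\operatorname{Re}\psi)$.

\section{Diffusion on a Ring}
\label{sec:ring}

To complete the proof we must show that the lower bounds are attained.
Consider a ring of $n$ sites with uniform clockwise and counterclockwise rates $r_\pm$ chosen so that
\begin{equation}
r_+-r_-=n,\qquad r_+/r_-=e^{\Sigma/n}.
\label{eq:ring}
\end{equation}
Each edge carries unit current, and $\sigma=\Sigma$.
The displacement $Q$ during unit time, measured in turns, is a difference of independent Poisson variables divided by $n$.
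Its mean is $1$ and its variance is $n^{-1}\coth(\Sigma/2n)$.
As $n\to\infty$ at fixed $\Sigma$, the variance tends to $2/\Sigma$ and $Q$ converges in distribution to $1+\sqrt{2/\Sigma}\,G$.

With $X=Q$ and $m=1$, the bounded variable $\sqrt{\Sigma/2}\,R$ converges in distribution to $\min(|G|,\sqrt{\Sigma/2})$.
Hence $\inf_\Sigma\E\Lambda(\sqrt{\Sigma/2}\,R)\le\E\Lambda(|G|)$ for every $\Sigma>0$.
This completes the proof of Eqs.~\eqref{eq:main} and~\eqref{eq:moments}.
Attaching the dial to this ring shows that the constant in Eq.~\eqref{eq:auto} is also optimal.

Now suppose that only one edge is visible, and let $X$ be the net number of clockwise crossings of that edge.
Then $X=\lfloor U+Q\rfloor$, where the starting position $U$ is uniform on $\{0,1/n,\dots,1-1/n\}$ and independent of $Q$.
With $m=1$, the capped error is $0$ or $1$, and for every $p>0$
\begin{equation}
\E R^p=\Prob(X\ne1)=\E\min(|Q-1|,1)\le\E|Q-1|\ \xrightarrow[n\to\infty]{}\ \frac{2}{\sqrt{\pi\Sigma}} .
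\label{eq:oneedge}
\end{equation}
This completes the proof of Eq.~\eqref{eq:failure}.

None of the lower bounds depends on the number of states, and $R$ is a bounded continuous function of $X$.
The bounds therefore pass to any diffusion current that is a limit in distribution of lattice currents whose dissipation also converges.
Convergence of the variance is not required.

\section{Inference from a Single Edge}
\label{sec:inference}

Following Ref.~\cite{Gingrich2017}, we judge a bound by the fraction of the dissipation it detects.
For the variance of a current $X_t$ observed during a time $t$, this fraction is
\begin{equation}
\phi(t)=\frac{2(\E X_t)^2}{\sigma t\,\var X_t}.
\end{equation}

Take the ring of Eq.~\eqref{eq:ring} with one visible edge, and let the motor occasionally stall.
At every site it enters a motionless state at rate $\kappa^2$ and resumes at rate $\kappa(1-\kappa)$, where $\kappa=\Sigma^{-3/4}$.
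The stalled states have total probability $\kappa$, and the new edges carry no current, so $\sigma=(1-\kappa)\Sigma$.
We let $\Sigma\to\infty$, taking $n$ large enough at each $\Sigma$ that $\E|Q-1|\sim2/\sqrt{\pi\Sigma}$.

The probability of being stalled at any moment in a unit interval is at most $2\kappa$, which is negligible compared with $\Sigma^{-1/2}$.
By Eqs.~\eqref{eq:failure} and~\eqref{eq:oneedge}, $\E R=\Prob(X_1\ne1)\sim2/\sqrt{\pi\Sigma}$.
The estimate~\eqref{eq:infer} thus detects the fraction
\begin{equation}
\frac{4}{\pi\sigma(\E R)^2}\longrightarrow1 .
\end{equation}
It uses only the frequency with which the count differs from one.

The variance fails at all observation times.
For $t\le1/2$, the integer $X_t$ has mean $m_t=(1-\kappa)t\le1/2$.
Therefore $\var X_t\ge m_t-m_t^2\ge m_t/2$, and $\phi(t)\le4/\Sigma$.
For $t\ge1/2$, condition on the history of stalls.
The conditional mean of $X_t$ is the time spent running, so $\var X_t$ is at least the variance of that time:
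\begin{equation}
\var X_t\ge\frac{2(1-\kappa)}{\kappa}\left(\kappa t-1+e^{-\kappa t}\right)\ge\frac{2(1-\kappa)}{3}\min(\kappa t^2,t).
\end{equation}
This gives $\phi(t)\le6/(\kappa\Sigma)$.
Combining the two ranges,
\begin{equation}
\sup_{t>0}\phi(t)\le6\,\Sigma^{-1/4}\longrightarrow0 .
\end{equation}

The cap on $R$ also simplifies the statistics.
Fix $m$ and $T$ in advance, and let $\bar R$ be the average of $R$ over $n_{\rm s}$ independent steady-state runs.
For variables in $[0,1]$, Chernoff's bound states that $\bar R<\E R-\sqrt{2\beta\,\E R/n_{\rm s}}$ has probability at most $e^{-\beta}$~\cite{Boucheron2013}.
Outside that event, $\E R\le\hat R\equiv(\sqrt{\bar R}+\sqrt{2\beta/n_{\rm s}})^2$.
Equation~\eqref{eq:explicit} then gives
\begin{equation}
\sigma T\ge\frac{1}{25}\left(\frac{1}{\hat R}-2\right)_+^2\qquad\text{with probability at least }1-e^{-\beta}.
\end{equation}
This confidence bound is valid for every network and every sample size.
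It complements the concentration inequalities of Bebon and Godec~\cite{Bebon2026}, which control uncapped currents in terms of properties of the underlying dynamics.

\section{Conclusions}

The uncertainty relation says that a diffusing particle on a uniform ring has the smallest relative variance allowed by its dissipation.
We have shown that, at large dissipation, the same system is optimal for every convex nondecreasing measure of the capped error, and that its single-edge count is optimal for the probability of error.
A steady-state machine cannot evade the cost of precision by concentrating its fluctuations in rare, large events.
To leading order, a counter that misses its target with probability $\delta$ must produce entropy $4/(\pi\delta^2)$.

Two limitations remain.
The sharp result~\eqref{eq:main} is asymptotic, and we have not determined its rate of convergence.
The bound~\eqref{eq:explicit} holds at all $\Sigma$, but at large $\Sigma$ it lies below the optimal error by a factor of about $5.6$.
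Finding the exact optimum at finite dissipation is an open problem.

\appendix

\section{Bound at Finite Dissipation}
\label{app:explicit}

Set $\gamma=\delta\sqrt\Sigma$.
Equation~\eqref{eq:explicit2} is equivalent to $\gamma\ge(1-2\delta)/5$, which is trivial for $\delta\ge1/2$.
For $1/48\le\delta\le1/2$, it follows from Eq.~\eqref{eq:weak}, because $2\delta(1-\delta)\ge47/1152>1/25$.
We may thus assume that $0<\delta<1/48$.

In this appendix let $H(w)=3w^2-2w^3$ and $h_s=H'(w_s)=6w_s(1-w_s)$.
We take $A(w)$ to be the projection of $h$ onto the ball of radius $2\sqrt\delta$ in $L^2[0,1]$:
\begin{equation}
A(w)=\Pi\,h,\qquad\Pi=\min\left(1,\frac{2\sqrt\delta}{\|h\|}\right).
\end{equation}
Projection onto a ball does not increase distances, so we may take $\ell=6$.
By Eq.~\eqref{eq:budget}, $\mathcal{A}\le4\delta\cdot\delta/2=2\delta^2$.
Since $H(1-w)=1-H(w)$, integration over $s$ gives $N=\Pi\,[1-H(\epsilon)]$, which lies in $[0,1]$.

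We use three elementary estimates: $H(\epsilon)\le9\epsilon/8$; $1-1/\nu\le4\nu^2/27$ for $\nu\ge1$; and $\|h\|^2\le9\int_0^1w_s(1-w_s)\,ds$.
With Eq.~\eqref{eq:budget} they give
\begin{equation}
\avg{N}\ge1-\avg{H(\epsilon)}-\avg{1-\Pi}\ge1-\frac{9\delta}{8}-\frac{4}{27}\,\frac{9\delta}{4\delta}=\frac23-\frac{9\delta}{8}.
\end{equation}
Equation~\eqref{eq:speed} with $S=8\delta^2$ now reads
\begin{equation}
\frac23\le\left(\sqrt2+4\sqrt\delta\right)\gamma+\sqrt{\frac\delta2}+\frac{65\,\delta}{8}.
\end{equation}
If $\gamma<(1-2\delta)/5$, the right side is less than $0.283+1.508\sqrt\delta+7.56\,\delta$.
For $\delta<1/48$ this is below $0.66$, a contradiction.

\section{Construction of the Test Function}
\label{app:test}

For $0<\rho<1$, let $\tau=\sqrt{1-\rho^2}$, and write $w=\Phi(\xi)$.
Define
\begin{equation}
\Gamma_\rho(\xi)=\Phi\!\left(\frac{-a-\rho\xi}{\tau}\right)-\Phi\!\left(\frac{\rho\xi-a}{\tau}\right),\qquad
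B_\rho(w)=\int_{-\infty}^{\xi}\Gamma_\rho(\xi')\varphi(\xi')\,d\xi' .
\end{equation}
The function $\Gamma_\rho$ is odd and decreasing, with
\begin{equation}
k_\rho(\xi)\equiv-\Gamma_\rho'(\xi)=\frac{\rho}{\tau}\left[\varphi\!\left(\frac{a+\rho\xi}{\tau}\right)+\varphi\!\left(\frac{a-\rho\xi}{\tau}\right)\right]>0 .
\end{equation}
Hence $B_\rho$ vanishes at $w=0$ and $w=1$, and $-\partial_w^2B_\rho=k_\rho/\varphi>0$.
In particular $B_\rho\ge0$.

Direct differentiation gives the Ornstein--Uhlenbeck equation $\rho\,\partial_\rho\Gamma_\rho=\xi\Gamma_\rho'-\Gamma_\rho''$.
Its right side equals $-(\varphi\Gamma_\rho')'/\varphi$, so
\begin{equation}
\partial_\rho B_\rho=\frac{\varphi(\xi)k_\rho(\xi)}{\rho}>0 .
\end{equation}
As $\rho\to1$, $\Gamma_\rho$ tends to $1$ for $\xi<-a$, to $0$ for $|\xi|<a$, and to $-1$ for $\xi>a$.
Therefore $B_\rho$ increases to $\min(w,1-w,\alpha)$.

Now put $B(s,w)=B_{\rho(s)}(w)$ with $\rho(s)^2=\eta+(1-2\eta)s$.
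Then
\begin{equation}
b\,\partial_sB=\frac{k_\rho}{\varphi}\cdot\frac{\varphi k_\rho}{\rho}\cdot\frac{1-2\eta}{2\rho}
=2(1-2\eta)\varphi(a)^2h_0^2,\qquad h_0\equiv\frac{k_\rho(\xi)}{2\rho\,\varphi(a)} .
\end{equation}
The function $h_0$ is bounded because $\tau\ge\sqrt\eta$.
Finally, the Gaussian convolution identity $\int\tau^{-1}\varphi((a\pm\rho\xi)/\tau)\,\varphi(\xi)\,d\xi=\varphi(a)$ shows that $\int_0^1h_0\,dw=1$.
This establishes Eq.~\eqref{eq:Bprops} and the stated properties of $h_0$.

\end{document}
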